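# Explicit unconditionally stable methods of arbitrary order for the heat equation on fixed and moving Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit marching schemes for the boundary integral equations of the heat equation that are unconditionally stable on every bounded Lipschitz domain and have any prescribed order of accuracy. On a fixed domain we march the classical second kind equations for the Dirichlet, Neumann and Robin problems. The schemes have no parameter to tune, and the time step is restricted neither by the geometry nor by the heat transfer coefficient. For the Dirichlet and Robin problems, the bounds on the temperature are uniform in time. For the Dirichlet problem on a *moving* Lipschitz domain, we give a *fully discrete* scheme of order $p$ that evaluates $p$ heat potentials per step and solves no linear system. It is stable for any ratio of time step to mesh size. We also show that no scheme of Adams–Bashforth type can achieve this: every such scheme of order three or more is unstable on some triangle.

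*Keywords:* heat equation, Volterra integral equation, explicit marching scheme, stability analysis, Lipschitz domain, moving boundary

## 1. Introduction

In this paper, we construct explicit integral equation methods for the heat equation

$$\partial_tu-\Delta u=0\ \text{ in } D\times(0,T),\qquad u(\cdot,0)=0. \tag{1}$$

Here $D\subset\mathbb R^d$, $d\ge2$, is a bounded connected Lipschitz domain with boundary $\Gamma$ and outward normal $\nu$. On $\Gamma$ we impose the Dirichlet condition $u=f$, the Neumann condition $\partial_\nu u=g$, or the Robin condition $\partial_\nu u+\kappa u=g$ with $0\le\kappa\in L^\infty(\Gamma)$. Initial data and sources merely change $f$ or $g$ by free-space potentials and do not affect stability [2].

Finite differences offer a choice between an explicit step, limited by $\Delta t=O(\Delta x^2)$, and an implicit step, which needs a linear solve. Potential theory may avoid both drawbacks. Let $G(x,t)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and let $\mathcal S$ and $\mathcal D$ be the single and double layer heat potentials, with kernels $G(x-y,t-t')$ and $\partial_{\nu(y)}G(x-y,t-t')$. The representation $u=\mathcal D[\sigma]$ turns the Dirichlet problem into the Volterra equation

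$$(-\tfrac12+K)\sigma=f, \tag{2}$$

where $K$ is the principal value of $\mathcal D$ on $\Gamma$. We call a scheme *explicit* if each step consists of a fixed number of evaluations of potentials with known densities. We write $\tau=\Delta t$ and $t_n=n\tau$.

Barnett, Epstein, Greengard, Jiang and Wang [2] analyzed the forward Euler scheme, with no spatial discretization. They proved unconditional stability for the Dirichlet and Neumann problems on balls, and for the Dirichlet problem on convex $C^1$ domains. For the Robin problem on a half space they needed $\tau<C/\kappa^2$. They asked about bounds uniform in time, the Robin problem on the ball, schemes of higher order, and nonconvex domains. They also pointed out the difficulty of boundaries that are not $C^1$. Explicit marching is now used in fast solvers for fixed and moving geometries [19, 20], but beyond the convex case its stability rests on experiment [19, Remark 3.2].

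On a smooth boundary the kernel of $K$ is weakly singular, and a Gronwall argument gives bounds that grow exponentially with $T$. Corners defeat this argument, because the contribution of the last time step does not become small with $\tau$. On fine scales, marching acts like the Neumann series for the Laplace double layer operator, whose essential spectral radius on $L^2(\Gamma)$ can exceed $1/2$ [5]. We therefore work in the energy norms and change the scheme.

Our results are as follows. For (2) we use

$$\sigma_n=\tfrac12\sigma_{n-1}+\sum_{k=0}^{n-1}K_{n-1-k}\,\sigma_k-f_n,\qquad n=0,1,\dots,\quad \sigma_{-1}=0, \tag{3}$$

where $K_l$ is the double layer operator formed with the kernel

$$G_l(x)=\int_0^\infty G(x,t)\,e^{-t/\tau}\frac{(t/\tau)^l}{l!}\,dt. \tag{4}$$

This is the average of the previous density and a forward Euler step in which Poisson weights replace the indicator functions of the time intervals. On every Lipschitz domain and for every $\tau>0$, the density and the temperature satisfy

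$$\|\sigma\|\le C(1+T)\|f\|,\qquad \|u\|\le C(1+\tau)\|f\|$$

in space-time energy norms, with $C$ depending only on $D$ (Theorem 1). A companion scheme treats the Neumann and Robin problems, with no restriction on $\kappa^2\tau$ (Theorem 2). Schemes of Adams–Bashforth type cannot exceed order two on polygons (Theorem 3). However, $p$ runs of our schemes combine into a stable method of order $p$, for any $p$ (Theorem 4).

Finally, we let the domain move and discretize in space as well. For the Dirichlet problem we obtain an explicit scheme, built on the heat kernel itself, with

$$\text{error}\ \le\ C\big(\tau^p+\text{spatial approximation error}\big)$$

and no relation between $\tau$ and the mesh size (Theorem 5).

Several ingredients come from earlier work. The kernels (4) are those of backward Euler convolution quadrature, which Lubich and Schneider [12] used in implicit methods for (1). Iterating $\frac12+K$ is the form of Neumann's method that Steinbach and Wendland [16] justified for elliptic problems. Order barriers, and the use of extrapolation to avoid them, go back to Dahlquist [7].

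For moving domains we use the coercivity of the single layer heat operator, due to Arnold and Noon [1] and Costabel [6], and extended to smooth moving boundaries in [4]. We combine it with preconditioning by an operator of opposite order [15, 8], biorthogonal bases [21, 18] and defect correction [17]. In finite elements, the idea of taking only a few iterations per time step appears in [9, 3].

Section 2 collects properties of the potentials, and section 3 proves the resolvent bound behind the results on fixed domains. Sections 4 and 5 treat the three boundary conditions, section 6 higher order, and section 7 moving domains. Section 8 concludes, and an appendix contains two standard constructions.

## 2. Properties of heat potentials

Let $D_-=D$, $D_+=\mathbb R^d\setminus\overline D$ and $\Sigma=\{s\ne0:|\arg s|<3\pi/4\}$. On $H^{1/2}=H^{1/2}(\Gamma)$ we use the norms

$$\|\phi\|_s^2=\|\phi\|_{H^{1/2}}^2+|s|^{1/2}\|\phi\|_{L^2(\Gamma)}^2 .$$

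The dual norm on $H^{-1/2}$ is $\|\cdot\|_{s,*}$, and $\langle\cdot,\cdot\rangle$ extends the $L^2$ inner product. The following lemma is proved in the appendix.

**Lemma 1.** *There is a constant $C$, depending only on $D$, such that for every $s$:*

(a) *the trace $\phi$ of $w\in H^1(D_\pm)$ satisfies $\|\phi\|_s^2\le C\|w\|_{H^1}\big(\|w\|_{H^1}+|s|^{1/2}\|w\|_{L^2}\big)$;*

(b) *every $\phi\in H^{1/2}$ has an extension $w\in H^1(D_\pm)$ with $\|\nabla w\|^2_{L^2}+(1+|s|)\|w\|^2_{L^2}\le C\|\phi\|_s^2$.*

For $s\in\Sigma$, let $w_\pm\in H^1(D_\pm)$ solve $sw=\Delta w$ with trace $\phi$. Put $\Lambda_\pm(s)\phi=\mp\partial_\nu w_\pm$ and $\mathcal U(s)\phi=w_-$. These operators are analytic in $s$, and Green's formula gives

$$\langle\Lambda_\pm\phi,\phi\rangle=E_\pm+sM_\pm,\qquad E_\pm=\|\nabla w_\pm\|_{L^2}^2,\quad M_\pm=\|w_\pm\|_{L^2}^2 . \tag{5}$$

On $\Sigma$ we have $|E+sM|\ge\frac13(E+|s|M)$ whenever $E,M\ge0$. Testing the equation with the extensions of Lemma 1(b) therefore gives $E_\pm+|s|M_\pm\le C\|\phi\|_s^2$ and the first bound in

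$$\|\Lambda_\pm\phi\|_{s,*}\le C\|\phi\|_s,\qquad \|\mathcal U\phi\|_{H^1(D)}\le C\|\phi\|_s . \tag{6}$$

The second bound then follows from Friedrichs' inequality.

Let $\mathcal S(s)$ and $\mathcal D(s)$ be the Laplace transforms of the heat potentials. The potential $\mathcal S\sigma$ has trace $V\sigma$ from both sides, and its interior normal derivative exceeds the exterior one by $\sigma$. The potential $\mathcal D\sigma$ has traces $(\pm\frac12+K)\sigma$ from $D_\pm$, and normal derivative $-W\sigma$ from both sides [13]. In terms of $\Lambda_\pm$, these jump relations read

$$V^{-1}=\Lambda_-+\Lambda_+,\qquad \tfrac12\pm K=V\Lambda_\mp,\qquad W^{-1}=\Lambda_-^{-1}+\Lambda_+^{-1}. \tag{7}$$

Let $\mathcal S_l$ and $\mathcal D_l$ be the layer potentials formed with $G_l$, and write $\tilde\phi(z)=\sum_{n\ge0}\phi_nz^n$. Summing (4) shows that, for $|z|<1$,

$$\sum_l K_lz^l=K(s),\qquad s=\zeta/\tau,\quad \zeta=1-z, \tag{8}$$

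and likewise for $\mathcal S_l$ and $\mathcal D_l$. In particular, $u^n=\sum_{k\le n}\mathcal D_{n-k}\sigma_k$ satisfies

$$(u^n-u^{n-1})/\tau=\Delta u^n\quad\text{in } D_\pm . \tag{9}$$

Its traces satisfy $u^n_+-u^n_-=\sigma_n$, and its normal derivative has no jump.

We measure stability on the time scale $T$ with exponential weights. Put

$$\|u\|^2_{\ell^2_T(X)}=\tau\sum_n e^{-2t_n/T}\|u^n\|_X^2,\qquad 
\|\phi\|_T^2=\frac\tau{2\pi}\int_0^{2\pi}\|\tilde\phi(z)\|_s^2\,d\vartheta,\quad z=e^{-\tau/T+i\vartheta},$$

with $s$ as in (8). Define $\|g\|_{T,*}$ in the same way from $\|\cdot\|_{s,*}$. By Parseval's identity, $\|\cdot\|_T$ is the $\ell^2_T(H^{1/2})$ norm augmented by a discrete time derivative of order $1/4$ in $\ell^2_T(L^2)$. It is thus the discrete form of the usual $H^{1/2,1/4}$ norm. On the circle of integration,

$$|s|\ge(1-e^{-\tau/T})/\tau\ge1/(T+\tau). \tag{10}$$

## 3. Resolvent bounds for positive symbols

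The schemes on fixed domains all lead to an operator of the form

$$Q(s,\zeta)=\mathcal A(s)+\zeta\,\mathcal R(s,\zeta):H^{1/2}\to H^{-1/2},$$

analytic for $s\in\Sigma$ and $\zeta\in\mathbb C$. Setting $\zeta=0$ recovers the continuous problem.

**Definition.** The pair $(\mathcal A,\mathcal R)$ is *admissible for the step $\tau$* if there are constants $C_0,C_1$ such that, for all $s\in\Sigma$ and $\phi\in H^{1/2}$:

- (A1) $\langle\mathcal A(s)\phi,\phi\rangle=E+sM$, where $E,M\ge0$ and $\|\phi\|_s^2\le C_0\big(E+(1+|s|)M\big)$;
- (A2) $\|\mathcal R(s,\zeta)\phi\|_{s,*}\le C_1\|\phi\|_s$ for $|\zeta|\le2$;
- (A3) $\operatorname{Re}\langle\mathcal R(\zeta/\tau,\zeta)\phi,\phi\rangle\ge0$ for $|1-\zeta|<1$.

The pair is *strict* if $1+|s|$ can be replaced by $|s|$ in (A1).

Below, $Q^{-1}$ is measured as a map from $\|\cdot\|_{s,*}$ to $\|\cdot\|_s$.

**Lemma 2.** *For an admissible pair there are $c,C>0$, depending only on $C_0$ and $C_1$, with the following properties.*

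(a) *If $|1-\zeta|<1$ and $s=\zeta/\tau$, then $Q$ is invertible and*

$$\|\zeta Q^{-1}\|\le C(1+\tau),\qquad \|Q^{-1}\|\le C(1+1/|s|).$$

*For a strict pair, also $\|Q^{-1}\|\le C(1+\tau)$.*

(b) *If $s\in\Sigma$ and $|\zeta|\le c|s|/(1+|s|)$, the same conclusions hold with $1+\tau$ replaced by $1$.*

*Proof.* Put $q=|\langle Q\phi,\phi\rangle|$. By the Lax–Milgram theorem it suffices to bound $\|\phi\|_s^2$ in terms of $q$.

(a) On the disc $|1-\zeta|<1$ we have $\operatorname{Re}(1/\zeta)>\frac12$, and $s/\zeta=1/\tau$. By (A1) and (A3),

$$\operatorname{Re}\big(\zeta^{-1}\langle Q\phi,\phi\rangle\big)\ge\tfrac12E+M/\tau .$$

Multiplying by $|\zeta|$ gives

$$\tfrac12|\zeta|E+|s|M\le q. \tag{11}$$

Since $|\zeta|\le2$, we have $|\zeta|(1+|s|)\le(\tau+2)|s|$. Hence (A1) and (11) give

$$|\zeta|\,\|\phi\|_s^2\le C_0(2+\tau)\,q,$$

which is the first bound. Next, the definition of $Q$ and (A2) give

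$$E\le q+|s|M+C_1|\zeta|\,\|\phi\|_s^2\le C(1+\tau)q .$$

Thus $E+|s|M\le C(1+\tau)q$, which settles the strict case. In general we use, in addition, $M\le q/|s|$ and $\tau\le2/|s|$.

(b) By (A1),

$$|\langle\mathcal A\phi,\phi\rangle|\ge\tfrac13(E+|s|M)\ge\frac{|s|}{3C_0(1+|s|)}\|\phi\|_s^2 .$$

In the strict case the factor $|s|/(1+|s|)$ can be omitted. With $c=\min\{1,1/(6C_0C_1)\}$, the term $\zeta\mathcal R$ removes at most half of this lower bound. ∎

## 4. The Dirichlet problem on a Lipschitz domain

Let $\sigma_n$ solve (3), and let $u^n=\sum_{k\le n}\mathcal D_{n-k}\sigma_k$. We begin with an inequality that explains the choice of scheme. It contains no constant that depends on the domain.

**Proposition 1.** *Put $\mathcal E_n=\|u^n\|^2_{L^2(D)}+\tau\|\nabla u^n\|^2_{L^2(D_+)}$. If $f_n=0$, then*

$$\mathcal E_n+2\tau\|\nabla u^n\|_{L^2(D)}^2\le\mathcal E_{n-1}.$$

*Proof.* The scheme says that $\sigma_n=u_+^{n-1}$, while $\sigma_n=u^n_+-u^n_-$. Hence $u^n_-=u^n_+-u^{n-1}_+$. The function $v$ equal to $u^n$ in $D$ and to $u^n-u^{n-1}$ in $D_+$ therefore belongs to $H^1(\mathbb R^d)$.

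Test (9) with $v$. The boundary terms cancel because $\partial_\nu u^n$ has no jump. Now apply $2\operatorname{Re}(a-b)\bar a\ge|a|^2-|b|^2$ to the time difference in $D$ and to the gradient term in $D_+$. The remaining exterior term, $\tau^{-1}\|u^n-u^{n-1}\|_{L^2(D_+)}^2$, is nonnegative and can be dropped. ∎

The Poisson weights enter here through the local equation (9).

**Theorem 1.** *There is a constant $C$, depending only on $D$, such that for all $\tau>0$ and $T\ge\tau$,*

$$\|\sigma\|_T\le C(1+T)\|f\|_T,\qquad \|u\|_{\ell^2_T(H^1(D))}\le C(1+\tau)\|f\|_T .$$

*If $d\ge3$ and $D_+$ is connected, then $1+T$ can be replaced by $1+\tau$. That is, the scheme (3) is unconditionally stable on every Lipschitz domain, and the bound on the temperature is uniform in time.*

*Proof.* By (7) and (8), the scheme reads $(I-zV\Lambda_-)\tilde\sigma=-\tilde f$. Moreover,

$$I-zV\Lambda_-=VQ,\qquad Q=\Lambda_++\zeta\Lambda_- .$$

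By (5), (6) and Lemma 1(a), the pair $(\Lambda_+,\Lambda_-)$ is admissible for every step.

The interior trace of $\tilde u$ is $-V\Lambda_+\tilde\sigma$. Since $V\Lambda_+=I-V\Lambda_-$ commutes with $VQ$, this trace equals $Q^{-1}\Lambda_+\tilde f$. Therefore

$$\tilde\sigma=-Q^{-1}(\Lambda_-+\Lambda_+)\tilde f,\qquad \tilde u=\mathcal U\big(\tilde f-\zeta Q^{-1}\Lambda_-\tilde f\big)\ \text{ in } D. \tag{12}$$

Both estimates now follow from Lemma 2(a), (6), (10) and Parseval's identity.

If $d\ge3$ and $D_+$ is connected, Sobolev's inequality in $D_+$ bounds the $L^2$ norm of $w_+$ near $\Gamma$ by $CE_+^{1/2}$. Thus $\|\phi\|^2_{H^{1/2}}\le CE_+$, which gives strictness for $|s|\le1$. For $|s|\ge1$ strictness follows from (A1). ∎

## 5. The Neumann and Robin problems on a Lipschitz domain

We now put $u^n=\sum_{k\le n}\mathcal S_{n-k}\sigma_k$ and march by

$$(1+\beta)(\sigma_n-\sigma_{n-1})=g_n-\partial_\nu u^{n-1}-\kappa\,(2u^{n-1}-u^{n-2}). \tag{13}$$

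The normal derivative is taken from $D$, and terms with negative index vanish. The number $\beta$ is any constant with

$$\beta\ge\beta(\tau):=2\sup_{x\in\Gamma}\int_\Gamma\int_0^\infty e^{-2t/\tau}G(x-y,t)\,\kappa(y)\,dt\,dS(y). \tag{14}$$

One evaluation of a potential determines $\beta(\tau)$. It increases with $\tau$ and is at most $C\|\kappa\|_\infty\sqrt\tau$. For the Neumann problem we take $\beta=0$.

**Lemma 3.** *If $w\in H^1(\mathbb R^d)$ has trace $\phi$, then*

$$\int_\Gamma\kappa|\phi|^2\,dS\le\frac{\beta(\tau)}2\Big(\|\nabla w\|^2_{L^2}+\frac2\tau\|w\|_{L^2}^2\Big).$$

*Proof.* Denote the left side by $k$, and put $\rho=2/\tau$ and $v=\mathcal S(\rho)[\kappa\phi]$. Green's formula and the Cauchy–Schwarz inequality give

$$k=\int\big(\nabla v\cdot\nabla\bar w+\rho v\bar w\big)\le\langle\kappa\phi,V(\rho)\kappa\phi\rangle^{1/2}\big(\|\nabla w\|^2_{L^2}+\rho\|w\|_{L^2}^2\big)^{1/2}.$$

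The kernel of $V(\rho)$ is symmetric and positive. Using $2|\phi(x)\phi(y)|\le|\phi(x)|^2+|\phi(y)|^2$, we find $\langle\kappa\phi,V(\rho)\kappa\phi\rangle\le\frac12\beta(\tau)k$. ∎

**Theorem 2.** *For all $\tau>0$ and $T\ge\tau$, the solution of (13) satisfies*

$$\|\sigma\|_{T,*}+\|u\|_{\ell^2_T(H^1(D))}\le C(1+T)\|g\|_{T,*},$$

*where $C$ depends only on $D$, $\kappa$ and an upper bound for $\beta$. If $\kappa\not\equiv0$, then $1+T$ can be replaced by $1+\tau$. That is, the scheme is stable for every time step and every heat transfer coefficient.*

*Proof.* Put $\phi=V\tilde\sigma$. Since $2z-z^2=1-\zeta^2$, the scheme reads

$$\big[(1+\beta)\zeta(\Lambda_-+\Lambda_+)+(1-\zeta)\Lambda_-+(1-\zeta^2)\kappa\big]\phi=\tilde g .$$

This is $Q\phi=\tilde g$ with

$$\mathcal A=\Lambda_-+\kappa,\qquad \mathcal R=\Lambda_++\beta(\Lambda_-+\Lambda_+)-\zeta\kappa .$$

Condition (A1) holds with $E=E_-+\int_\Gamma\kappa|\phi|^2$ and $M=M_-$, and (A2) follows from (6). For (A3), apply Lemma 3 to the function equal to $w_\pm$ in $D_\pm$. Since $0<\operatorname{Re}\zeta<2$ and $\operatorname{Re}\zeta/\tau=\operatorname{Re}s$,

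$$\operatorname{Re}\zeta\int_\Gamma\kappa|\phi|^2\le\beta\big(E_-+E_++\operatorname{Re}s\,(M_-+M_+)\big)=\beta\operatorname{Re}\langle(\Lambda_-+\Lambda_+)\phi,\phi\rangle .$$

As $\operatorname{Re}\langle\Lambda_+\phi,\phi\rangle\ge0$, the pair is admissible. If $\kappa\not\equiv0$, Poincaré's inequality gives $\|w_-\|^2_{H^1(D)}\le CE$, so the pair is strict.

Finally $\tilde\sigma=(\Lambda_-+\Lambda_+)Q^{-1}\tilde g$ and $\tilde u=\mathcal UQ^{-1}\tilde g$. We conclude as in Theorem 1. ∎

**Remark 1.** Some growth in $T$ is unavoidable for the Neumann problem, since a constant flux raises the mean temperature linearly.

## 6. Marching schemes of higher order

### 6.1. An order barrier for Adams–Bashforth schemes

Let $K[w]$ be the double layer operator with kernel $\int_0^\infty w(t/\tau)\,\partial_{\nu(y)}G(x-y,t)\,dt$. A linear multistep scheme for (2), with right side $r_n$, has the form

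$$\sum_{l=0}^La_l\sigma_{n-l}=2\sum_{l=1}^nK[w_l]\,\sigma_{n-l}+r_n,\qquad a_0=1. \tag{15}$$

We assume that each $w_l$ is bounded, that $w_l(x)=w_l(0)+O(x)$, and that only finitely many $w_l(0)$ are nonzero. Put

$$a(z)=\sum_l a_lz^l,\qquad b(z)=\sum_l w_l(0)z^l .$$

We say that (15) has *order $p$* if $b(1)\neq0$ and $a(z)-b(z)=O((1-z)^p)$. This means that the extrapolation of the density to the current time is exact for polynomials of degree less than $p$. The Adams–Bashforth scheme of order $p$ has $a=1$ and $b=1-(1-z)^p$. The case $p=1$ is forward Euler.

**Theorem 3.** *If (15) has order $p\ge3$, there are a triangle $D\subset\mathbb R^2$ and numbers $c_n$ with $\limsup|c_n|^{1/n}>1$ such that, for every $\tau>0$, the map $r_0\mapsto\sigma_n$ has norm at least $|c_n|$ on $H^{1/2}$. For the Adams–Bashforth schemes, the same holds on a square for every $p\ge2$. That is, the amplification over a fixed time interval is unbounded as $\tau\to0$.*

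*Proof.* Let $K_{\rm L}=K[1]$ be the Laplace double layer operator. It is self-adjoint for an equivalent inner product on $H^{1/2}$. Perfekt and Putinar [14] proved that, on a polygon with angles $\vartheta_j$, the essential spectrum of $2K_{\rm L}$ on $H^{1/2}$ is the real interval $|\alpha|\le\max_j|1-\vartheta_j/\pi|$. For each such $\alpha$ there is thus a weakly null sequence of unit vectors $\phi_m$ with $(2K_{\rm L}-\alpha)\phi_m\to0$.

For fixed $\tau$ we have $|w_l(t/\tau)-w_l(0)|\le C\min(t,1)$. It follows that the kernel of $K[w_l]-w_l(0)K_{\rm L}$ is bounded, and that its $x$-gradient is $O(1+|\log|x-y||)$. This operator maps $L^2(\Gamma)$ boundedly into $H^1(\Gamma)$, so it is compact on $H^{1/2}$. Hence

$$\big(2K[w_l]-\alpha w_l(0)\big)\phi_m\to0 .$$

Take $r_0=\phi_m$ and $r_n=0$ for $n>0$. Induction on $n$ gives $\sigma_n-c_n\phi_m\to0$, where $\sum c_nz^n=1/(a-\alpha b)$. It remains to choose $\alpha$ so that $a-\alpha b$ has a zero in $|z|<1$.

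Since $a(0)=1$ and $b(0)=0$, the quotient $a/b$ is not constant. Thus $a/b=1+c(1-z)^q+\cdots$ with $c\ne0$ and $q\ge p\ge3$. For small $\epsilon>0$, the equation $a/b=1-\epsilon$ has $q$ roots with $1-z\sim(-\epsilon/c)^{1/q}$. Their limiting directions are spaced by $2\pi/q<\pi$, so one root lies in the unit disc. Take $\alpha=1-\epsilon$ and a triangle with an angle $\pi\epsilon$.

For the Adams–Bashforth scheme on the square take $\alpha=-\frac12$. Then $z=1-3^{1/p}$ is a root, and it lies in $(-1,0)$ for $p\ge2$. ∎

### 6.2. Extrapolation

Let $u^{n,j}$ be the temperature at time $t_n$ computed by (3) or (13) with step $j\tau$, on the grid $t_n+j\tau\mathbb Z$. The data are taken to be zero at negative times. Define

$$U^n=\sum_{j=1}^p(-1)^{j-1}\binom pj\,u^{n,j}. \tag{16}$$

For each $j$ there are $j$ interlaced runs, and exactly one of them advances at each time level. One step of (16) therefore costs $p$ independent explicit steps. In (13) we use a single $\beta\ge\beta(p\tau)$ for all runs.

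Put $m_T=1+T$ for the Neumann problem, and $m_T=1$ for the Dirichlet problem and for the Robin problem with $\kappa\not\equiv0$.

**Theorem 4.** *Let $p\ge1$ and $\tau\le1\le T$. Then $\|U\|_{\ell^2_T(H^1(D))}$ is at most $C\|f\|_T$ for the Dirichlet problem, and at most $Cm_T\|g\|_{\ell_T^2(H^{-1/2})}$ for the Neumann and Robin problems.*

*Let $h=f$ and $X=H^{1/2}$ in the first case, and $h=g$ and $X=H^{-1/2}$ in the second. If $h\in H^{p+1}(0,T;X)$ and $\partial_t^jh(0)=0$ for $0\le j\le p$, then*

$$\max_{t_n\le T}\|U^n-u(\cdot,t_n)\|_{H^1(D)}\le C\,m_T\,\tau^p\,\|h\|_{H^{p+1}(0,T;X)} .$$

*The constant $C$ depends only on $D$, $p$, $\kappa$ and an upper bound for $\beta$.*

*Proof.* Let $F(s,\zeta)$ be the map from data to temperature. By (12) and the proof of Theorem 2, it is $\mathcal U(I-\zeta Q^{-1}\Lambda_-)$ in the first case and $\mathcal UQ^{-1}$ in the second. In both cases $F(s,0)$ is the Laplace transform of the exact solution operator.

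Suppose that $|s|\ge1/(2T+p)$, and that $(s,\zeta)$ is as in Lemma 2(b), or as in Lemma 2(a) with a step at most $p\tau$. Then

$$\|Ff\|_{H^1(D)}\le C\|f\|_s,\qquad \|Fg\|_{H^1(D)}\le Cm_T\|g\|_{H^{-1/2}}, \tag{17}$$

respectively.

The generating function of $(u^{n,j})_n$ is $F(s_j,1-z^j)\tilde h(z)$, where $s_j=(1-z^j)/(j\tau)$. For $|z|=e^{-\tau/T}$ we have $1/(T+j\tau)\le|s_j|\le|s_1|$. Thus (17) and Parseval's identity give the stability bounds.

For the error, extend $h$ to a function in $H^{p+1}(\mathbb R;X)$ supported in $[0,T+1]$, with comparable norm. By causality this changes nothing up to time $T$. Let $\hat h$ be its Laplace transform. For $\operatorname{Re}s=1/T$ put

$$r=1+|s|,\qquad s_\theta=\frac{1-e^{-s\theta}}\theta,\qquad \Psi(\theta)=F(s_\theta,\theta s_\theta),\qquad \Psi(0)=F(s,0).$$

A delay by $j\tau$ multiplies $\hat h$ by $e^{-sj\tau}$. Laplace inversion therefore gives

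$$u(\cdot,t_n)-U^n=\frac1{2\pi i}\int_{\operatorname{Re}s=1/T}e^{st_n}\sum_{j=0}^p(-1)^j\binom pj\Psi(j\tau)\,\hat h(s)\,ds. \tag{18}$$

Let $c'>0$ be small. For complex $\theta$ with $|\theta|\le c'/r$, the ratio $s_\theta/s$ is close to $1$, so Lemma 2(b) applies to $(s_\theta,\theta s_\theta)$. Hence $\Psi$ is analytic on this disc. By (17), its norm from $X$ to $H^1(D)$ is at most $Cm_Tr^{1/4}$. The same bound holds at $\theta=j\tau$, $1\le j\le p$, because Lemma 2(a) applies there and $1/(T+p)\le|s_\theta|\le|s|$.

The sum in (18) is a $p$th difference of $\Psi$, and its norm is at most $Cm_T(\tau r)^pr^{1/4}$. This follows from Cauchy's estimate for $\Psi^{(p)}$ when $p\tau\le c'/(2r)$, and from the bounds on the individual terms otherwise.

Finally, $|e^{st_n}|\le e$, and $r^{-3/4}$ is square integrable along the line, uniformly in $T$. The Cauchy–Schwarz inequality and Plancherel's theorem complete the proof. ∎

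## 7. The Dirichlet problem on a moving domain

Let $D(t)=\Phi_t(D)$ for $t\in\mathbb R$. We assume that the $\Phi_t$ are uniformly bi-Lipschitz maps of $\mathbb R^d$ onto itself. We also assume that $t\mapsto\partial_t\Phi_t$ is smooth with values in $W^{1,\infty}(\mathbb R^d)$, and bounded together with each of its derivatives. Neither the speed nor the Lipschitz constants need be small.

Fix any $\gamma>0$, and replace $u$ and $f$ by $e^{-\gamma t}u$ and $e^{-\gamma t}f$. The heat operator becomes $\mathcal L=\partial_t+\gamma-\Delta$. Estimates on the whole time axis then give estimates on $[0,T]$ for the original problem, with a factor $e^{\gamma T}$.

In this section functions are real, and boundary functions are parametrized by $\Gamma\times\mathbb R$. Constants may depend on $D$, $\Phi$, $\gamma$ and $p$.

### 7.1. The single layer operator

With a hat now denoting the Fourier transform in time, define Hilbert spaces $\mathcal V$ and $\mathcal H$ by

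$$\|v\|_{\mathcal V}^2=\int\big(\|\hat v(\eta)\|^2_{H^1(\mathbb R^d)}+|\eta|\,\|\hat v(\eta)\|_{L^2(\mathbb R^d)}^2\big)d\eta,\qquad \|\phi\|_{\mathcal H}^2=\int\|\hat\phi(\eta)\|_{|\eta|}^2\,d\eta .$$

We write $\|\cdot\|_*$ for the norm of $\mathcal H^*$, and $\|\cdot\|_{L^2H^1}$ for that of $L^2(\mathbb R;H^1(\mathbb R^d))$. The space-time Fourier transform shows that $\mathcal L:\mathcal V\to\mathcal V^*$ is an isomorphism.

Put $(\operatorname{tr}v)(y,t)=v(\Phi_t(y),t)$ for $y\in\Gamma$. We seek $u$ as the single layer potential $\mathcal L^{-1}\operatorname{tr}^*\lambda$, that is,

$$u(x,t)=\int_{-\infty}^t\int_\Gamma e^{-\gamma(t-t')}G\big(x-\Phi_{t'}(y),t-t'\big)\lambda(y,t')\,dS(y)\,dt' .$$

The boundary condition becomes

$$\mathsf V\lambda=f,\qquad \mathsf V=\operatorname{tr}\mathcal L^{-1}\operatorname{tr}^* . \tag{19}$$

Let $\mathsf V^\theta$ be the same operator for the shifted motion $\Phi_{t+\theta}$. It is the conjugate of $\mathsf V$ by a time translation.

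**Lemma 4.** *The operator $\mathsf V:\mathcal H^*\to\mathcal H$ is bounded, and*

$$\langle\mathsf V\lambda,\lambda\rangle\ge c\|\lambda\|_*^2,\qquad \|u\|_{\mathcal V}\le C\|\lambda\|_* .$$

*The map $\theta\mapsto\mathsf V^\theta$ is smooth in operator norm, and each of its derivatives is bounded.*

*Proof.* We have $\mathcal V=L^2H^1\cap H^{1/2}(\mathbb R^{d+1})$, and the map $(x,t)\mapsto(\Phi_t(x),t)$ is bi-Lipschitz. Hence the pullback $\check v(x,t)=v(\Phi_t(x),t)$ is an isomorphism of $L^2H^1$ and of $\mathcal V$. Applying Lemma 1 to $\check v$ at each frequency shows that $\operatorname{tr}$ maps $\mathcal V$ onto $\mathcal H$, and that

$$\|\operatorname{tr}v\|_{\mathcal H}^2\le C\|v\|_{L^2H^1}\|v\|_{\mathcal V}. \tag{20}$$

Consequently $\mathsf V$ is bounded, and $\|u\|_{\mathcal V}$ is comparable to $\|\lambda\|_*$. Moreover,

$$\langle\mathsf V\lambda,\lambda\rangle=\langle\mathcal Lu,u\rangle\ge c\|u\|^2_{L^2H^1}.$$

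Following Kaplan [11], define $v$ by $\hat v=(1+i\operatorname{sgn}\eta)\hat u$. By (20),

$$c\|u\|_{\mathcal V}^2\le\langle\mathcal Lu,v\rangle=\langle\lambda,\operatorname{tr}v\rangle\le C\|u\|_{\mathcal V}^{3/2}\|u\|_{L^2H^1}^{1/2}.$$

Thus $\|u\|_{\mathcal V}\le C\|u\|_{L^2H^1}$, which proves coercivity.

For the last assertion, a change of variables gives, for all $u,v\in\mathcal V$,

$$\langle\mathcal Lu,v\rangle=\iint\partial_t\check u\,J\check v+A\nabla\check u\cdot\nabla\check v+J(\gamma\check u-\mathbf b\cdot\nabla\check u)\check v .$$

Here $J=|\det\nabla\Phi|$, $A=J(\nabla\Phi)^{-1}(\nabla\Phi)^{-T}$ and $\mathbf b=(\nabla\Phi)^{-1}\partial_t\Phi$. These coefficients are smooth functions of $t$ with values in $L^\infty(\mathbb R^d)$, and each derivative is bounded.

By interpolation, functions in $W^{1,\infty}(\mathbb R;L^\infty)$ are multipliers on $H^{1/2}(\mathbb R;L^2)$. Shifting the coefficients by $\theta$ therefore gives a family of operators $\mathcal V\to\mathcal V^*$ that is smooth in $\theta$, with bounded derivatives. Their inverses are uniformly bounded, since the operators are conjugate by time translations. Hence the inverses are smooth too, with bounded derivatives. In the reference variables the trace does not depend on $\theta$, so the same holds for $\mathsf V^\theta$. ∎

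### 7.2. The fully discrete scheme

Let $Y_h\subset H^{1/2}$ and $X_h\subset L^2(\Gamma)$ be finite-dimensional spaces with bases $\varphi_i$ and $\psi_i$ such that $\langle\varphi_i,\psi_j\rangle=\delta_{ij}$. We assume that the projection $\Pi\phi=\sum_i\langle\phi,\psi_i\rangle\varphi_i$ satisfies

$$\|\Pi\|_{L^2\to L^2}+\|\Pi\|_{H^{1/2}\to H^{1/2}}\le C_\Pi . \tag{21}$$

The appendix gives such bases on locally refined triangulations. Constants may now depend on $C_\Pi$, but not otherwise on the mesh.

Let $W_h=\Pi^*W(1/\tau):Y_h\to X_h$. Its matrix is $\langle W(1/\tau)\varphi_j,\varphi_i\rangle$, which is assembled once on the reference boundary.

Put $I_n=[t_n,t_{n+1})$. Let $\mathcal X$ consist of the functions in $L^2(\mathbb R;X_h)$ that are polynomials of degree less than $p$ on each $I_n$. Let $\pi_\tau$ be the $L^2$ projection in time onto such piecewise polynomials. We write

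$$Z\lambda=\lambda(\cdot-\tau),\qquad \delta=I-Z .$$

The scheme computes $\lambda^1,\dots,\lambda^p$, all zero for $t<0$, with $\lambda^0=0$ and a relaxation parameter $\omega>0$. For $n=0,1,\dots$ and $k=1,\dots,p$, we set on $I_n$

$$\begin{aligned}
\ell^k&=\lambda^{k-1}+Z(\lambda^k-\lambda^{k-1}),\\
\lambda^k&=\ell^k+\omega\,W_h\pi_\tau\Pi\Big(f-\mathsf V\big[1_{\{t<t_n\}}\lambda^k+1_{I_n}\ell^k\big]\Big).
\end{aligned} \tag{22}$$

Every quantity on the right is already known. Each of the $p$ stages computes the moments of one heat potential and applies $W_h$ to them. By biorthogonality, not even a mass matrix is inverted. The approximate temperature is the potential $u^p$ of $\lambda^p$.

### 7.3. Stability analysis

We need a second norm on $\mathcal X$, and the part of $\mathsf V^\theta$ that acts within a single time step:

$$|\lambda|_\tau^2=\int\|\lambda(t)\|_{1/\tau,*}^2\,dt,\qquad \langle\mathsf V_0^\theta\lambda,\mu\rangle=\sum_n\langle\mathsf V^\theta1_{I_n}\lambda,1_{I_n}\mu\rangle .$$

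**Lemma 5.** *For $0<\tau\le1$ and $\lambda,\mu\in\mathcal X$:*

(a) $|\lambda|_\tau\le C\|\lambda\|_*$;

(b) $|\langle\partial_\theta^j\mathsf V_0^\theta\lambda,\mu\rangle|\le C_j|\lambda|_\tau|\mu|_\tau$ *for every $j\ge0$;*

(c) *$W_h$ is symmetric and invertible, and* $c|\lambda|_\tau^2\le\int\langle W_h^{-1}\lambda,\lambda\rangle\,dt\le C|\lambda|_\tau^2$.

*Proof.* (a) Let $\mathcal J:H^{-1/2}\to H^{1/2}$ be the Riesz map of the norm $\|\cdot\|_{1/\tau}$. Put $\phi(t)=\sin^2(\pi t/\tau)\,\mathcal J\lambda(t)$. Equivalence of norms on polynomials of degree less than $p$ gives $\langle\lambda,\phi\rangle\ge c|\lambda|_\tau^2$.

The function $\phi$ is continuous in time, and $|\eta|^{1/2}\le\tau^{-1/2}+\tau^{3/2}\eta^2$. The inverse inequality for polynomials therefore gives

$$\|\phi\|_{\mathcal H}^2\le C\int\big(\|\phi\|_{1/\tau}^2+\tau^{3/2}\|\partial_t\phi\|_{L^2(\Gamma)}^2\big)dt\le C|\lambda|_\tau^2 .$$

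Now use $\langle\lambda,\phi\rangle\le\|\lambda\|_*\|\phi\|_{\mathcal H}$.

(b) For $\phi\in\mathcal H$, Hölder's inequality and the embedding $H^{1/4}(\mathbb R;L^2)\subset L^4(\mathbb R;L^2)$ give

$$\tau^{-1/2}\int_{I_n}\|\phi\|_{L^2(\Gamma)}^2\,dt\le\Big(\int\|\phi\|_{L^2(\Gamma)}^4\,dt\Big)^{1/2}\le C\|\phi\|_{\mathcal H}^2 .$$

Thus $\int_{I_n}\|\phi\|^2_{1/\tau}\,dt\le C\|\phi\|^2_{\mathcal H}$. By duality, $\|1_{I_n}\lambda\|_*\le C|1_{I_n}\lambda|_\tau$. Apply Lemma 4 on each interval, and sum using the Cauchy–Schwarz inequality.

(c) Put $\rho=1/\tau\ge1$. By (5), (6) and Lemma 1(a), the operators $\Lambda_\pm(\rho)$ are symmetric, with quadratic forms comparable to $\|\phi\|_\rho^2$. By (7), the same is true of $W(\rho)$. For $\lambda\in X_h$,

$$\langle W_h^{-1}\lambda,\lambda\rangle=\sup_{\phi\in Y_h}\frac{\langle\lambda,\phi\rangle^2}{\langle W(\rho)\phi,\phi\rangle}.$$

This is comparable to $\|\lambda\|^2_{\rho,*}$, because $\langle\lambda,\phi\rangle=\langle\lambda,\Pi\phi\rangle$ and $\|\Pi\phi\|_\rho\le C_\Pi\|\phi\|_\rho$ for all $\phi\in H^{1/2}$. ∎

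By part (a), $\mathcal X$ is a closed subspace of $\mathcal H^*$, and we give it the norm $\|\cdot\|_*$.

**Theorem 5.** *There is $\omega_0>0$, depending only on $D$, $\Phi$, $\gamma$, $p$ and $C_\Pi$, with the following property. Let $0<\omega\le\omega_0$ and $0<\tau\le1$, and let $f\in\mathcal H$ vanish for $t<0$. Then*

$$\|\lambda^p\|_*+\|u^p\|_{\mathcal V}\le C\|f\|_{\mathcal H}.$$

*If $\partial_t^jf\in\mathcal H$ for $j\le p+1$, and $\lambda$ is the solution of (19), then*

$$\|\lambda-\lambda^p\|_*+\|u-u^p\|_{\mathcal V}\le C\Big(\tau^p\sum_{j=0}^{p+1}\|\partial_t^jf\|_{\mathcal H}+\|\lambda-\Pi^*\lambda\|_*\Big).$$

*The constant $C$ depends only on $\omega$ and on the quantities that determine $\omega_0$. That is, the explicit scheme (22) is stable and of order $p$ in time on a moving Lipschitz domain, for any ratio of time step to mesh size.*

*Proof.* By Lemma 4, it suffices to estimate the densities.

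*Step 1: reformulation.* Define operators from $\mathcal X$ to $\mathcal X^*$ by

$$\mathsf R^\theta=\omega^{-1}W_h^{-1}-\mathsf V_0^\theta,\qquad \mathsf P^\theta=\mathsf V^\theta+\mathsf R^\theta\delta ,$$

omitting the superscript when $\theta=0$. By Lemmas 4 and 5, these operators and their $\theta$-derivatives are bounded uniformly in $\theta$, $\tau$ and the mesh.

The first line of (22) says that $\lambda^k-\ell^k=\delta(\lambda^k-\lambda^{k-1})$. Since $\mathsf V$ is causal, the second line is equivalent to

$$\omega^{-1}W_h^{-1}(\lambda^k-\ell^k)=f-\mathsf V\lambda^k+\mathsf V_0(\lambda^k-\ell^k),$$

tested against the elements of $\mathcal X$ supported in $I_n$. The scheme is therefore the interval-by-interval form of

$$\mathsf P\lambda^k=f+\mathsf R\,\delta\lambda^{k-1}\quad\text{in }\mathcal X^* . \tag{23}$$

*Step 2: stability.* The shift $Z$ is unitary for the inner product defined by $W_h^{-1}$. Hence, for $\mu\in\mathcal X$,

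$$\langle W_h^{-1}\delta\mu,\mu\rangle=\tfrac12\langle W_h^{-1}\delta\mu,\delta\mu\rangle .$$

Lemmas 4 and 5 now give, with constants independent of $\omega$,

$$\langle\mathsf P^\theta\mu,\mu\rangle\ge c\|\mu\|_*^2+\frac c\omega|\delta\mu|_\tau^2-C|\delta\mu|_\tau\|\mu\|_*\ge\frac c2\|\mu\|_*^2,$$

provided $\omega\le\omega_0:=2c^2/C^2$. Thus $(\mathsf P^\theta)^{-1}$ is uniformly bounded.

The Lax–Milgram theorem also applies on the subspace of functions that vanish for $t<0$. By causality, the solution found there solves (23) on the whole time axis. It therefore satisfies the recursion (22), and so coincides with the computed $\lambda^k$. Applying (23) $p$ times proves the stability bound.

*Step 3: time differences.* Put $\mathsf N^\theta=(\mathsf P^\theta)^{-1}\mathsf R^\theta$. This family is smooth in $\theta$, with uniformly bounded derivatives. Since $Z$ preserves $\mathcal X$ and permutes the intervals $I_n$, we have $Z\mathsf N^\theta=\mathsf N^{\theta-\tau}Z$. The discrete Leibniz rule then reads

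$$\delta^m(\mathsf N\mu)=\sum_{j=0}^m\binom mj\Big[\sum_{i=0}^j(-1)^i\binom ji\mathsf N^{-i\tau}\Big]Z^j\delta^{m-j}\mu ,$$

and the bracket has norm at most $C\tau^j$. Define $[\mu]_m=\sum_{j\le m}\tau^{-j}\|\delta^j\mu\|_*$. For $m\le p$ we obtain

$$[\mathsf N\mu]_m\le C[\mu]_m,\qquad [\delta\mu]_m\le\tau[\mu]_{m+1}. \tag{24}$$

Let $\lambda_G\in\mathcal X$ be the Galerkin solution, defined by $\mathsf V\lambda_G=f$ in $\mathcal X^*$. The same Leibniz rule, applied to the inverse of $\mathsf V^\theta:\mathcal X\to\mathcal X^*$, gives

$$[\lambda_G]_p\le C\sum_{j\le p}\tau^{-j}\|\delta^jf\|_{\mathcal H}\le C\sum_{j\le p}\|\partial_t^jf\|_{\mathcal H}.$$

*Step 4: convergence.* We have $\mathsf P\lambda_G=f+\mathsf R\delta\lambda_G$. By (23), the differences $e^k=\lambda^k-\lambda_G$ satisfy $e^k=\mathsf N\delta e^{k-1}$, with $e^0=-\lambda_G$. By (24),

$$[e^k]_{p-k}\le C\tau\,[e^{k-1}]_{p-k+1},\qquad\text{and hence}\qquad \|e^p\|_*\le C\tau^p[\lambda_G]_p .$$

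It remains to estimate $\lambda-\lambda_G$. Céa's lemma and polynomial approximation give

$$\|\lambda-\lambda_G\|_*\le C\|\lambda-\pi_\tau\Pi^*\lambda\|_*\le C\|\lambda-\Pi^*\lambda\|_*+C\tau^p\|\partial_t^p\lambda\|_{L^2(\mathbb R;H^{-1/2})}.$$

Since $\|g\|_{H^{-1/2}}\le C(1+|\eta|)^{1/4}\|g\|_{|\eta|,*}$, the last norm is at most $C(\|\partial_t^p\lambda\|_*+\|\partial_t^{p+1}\lambda\|_*)$.

Finally, $\lambda(\cdot+\theta)=(\mathsf V^\theta)^{-1}f(\cdot+\theta)$. Differentiating in $\theta$ and using Lemma 4 gives $\|\partial_t^m\lambda\|_*\le C\sum_{j\le m}\|\partial_t^jf\|_{\mathcal H}$ for $m\le p+1$, which completes the proof. ∎

**Remark 2.** By (21), $\Pi^*$ is a uniformly bounded projection on $\mathcal H^*$. The term $\|\lambda-\Pi^*\lambda\|_*$ is therefore comparable to the error of best approximation in space.

## 8. Conclusions and further remarks

We have shown that explicit, unconditionally stable marching with heat potentials requires neither convexity nor smoothness of the boundary, and is not limited in order. On fixed Lipschitz domains this holds for the Dirichlet, Neumann and Robin problems. For the Dirichlet problem it also holds on moving domains and after spatial discretization. The four questions raised at the end of [2] thus have positive answers for the schemes introduced here. For the Adams–Bashforth schemes suggested there, Theorem 3 gives a negative answer on polygons.

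The results have some limits. We prove no stability bound for the unmodified forward Euler scheme. Theorems 1–4 are semidiscrete, as are those of [2], and Theorem 5 assumes exact evaluation of the Galerkin integrals. The threshold $\omega_0$ depends on the geometry and has not been computed. We report no numerical experiments.

Three questions remain open. The first is whether Theorem 5 extends to Neumann and Robin conditions. The second is whether $\gamma=0$ can be allowed for bounded motions. The third concerns free boundaries, where $\Phi$ depends on the solution.

## Appendix A. Traces and biorthogonal bases

*Proof of Lemma 1.* Part (a) combines the trace theorem with the inequality $\|\phi\|^2_{L^2(\Gamma)}\le C\|w\|_{L^2}\|w\|_{H^1}$, which holds on Lipschitz domains [10, Theorem 1.5.1.10].

For (b), a partition of unity and bi-Lipschitz charts reduce the problem to a half space. There, in terms of the tangential Fourier transform, take

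$$\hat w(\xi,x_d)=\hat\phi(\xi)\exp\big(-x_d\sqrt{1+|s|+|\xi|^2}\big).$$

Then

$$\|\nabla w\|^2_{L^2}+(1+|s|)\|w\|^2_{L^2}=\int(1+|s|+|\xi|^2)^{1/2}|\hat\phi|^2\,d\xi\le C\|\phi\|_s^2 .$$

Multiplication by a fixed cutoff preserves this bound. ∎

*Bases satisfying (21).* Let $D$ be a Lipschitz polyhedron; curved boundaries are then described by $\Phi_t$. Take a conforming, shape-regular triangulation of $\Gamma$ in which neighboring elements have comparable size. Let $\varphi_i$ be the piecewise linear hat functions. As in [21], put

$$\psi_i=\frac{(d+1)\varphi_i-1}{\int_\Gamma\varphi_i\,dS}\quad\text{on }\operatorname{supp}\varphi_i,\qquad \psi_i=0\quad\text{elsewhere}.$$

On a simplex $e$ with vertices $i$ and $j$,

$$\int_e\varphi_j=\frac{|e|}d,\qquad \int_e\varphi_i\varphi_j=\frac{|e|(1+\delta_{ij})}{d(d+1)},$$

which gives biorthogonality. The projection $\Pi$ is local and reproduces constants. Scaling and Poincaré's inequality on element patches bound it on $L^2(\Gamma)$ and on $H^1(\Gamma)$. Interpolation then gives (21), with $C_\Pi$ independent of the mesh size.
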